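\documentclass[prl,aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Topological phase transitions from nodal rings to Weyl points in ultra-cold Fermi superfluids: \\
the BCS and BEC limits beyond the saddle point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study three-dimensional imbalanced Fermi superfluids with equal Rashba-Dresselhaus spin-orbit coupling $v$, including the induced interactions that saddle point theory omits. We show that the known phases with rings of nodes do not extend to small $v$. Below a critical coupling $v_c$ they are replaced by chiral superfluids with Weyl points and Majorana surface arcs. We obtain the phase boundary and the order parameter asymptotically exactly in both the BCS and BEC limits, at every fixed imbalance. In the BCS limit, $v_c$ is an elementary function of the imbalance times $|k_Fa_s|^{3/2}$. The transition is of third order at zero temperature and remains a true phase transition at finite temperatures. At intermediate interactions the ring phases are also unstable at small $v$, provided that the unpaired atoms form a Fermi liquid with a weakly attractive channel.
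\end{abstract}
\maketitle

Raman lasers couple the spin of neutral atoms to their motion~\cite{raman}, and thereby give access to superfluids that differ in the topology of their excitations. For the equal Rashba-Dresselhaus (ERD) coupling that they produce, Seo, Han and S\'a de Melo~\cite{seo} found three uniform superfluids in the evolution from BCS to BEC. These are the gapped phase US-0 and the phases US-1 and US-2, with one and two rings of nodes, and they are separated by Lifshitz transitions. Later work added crossed Zeeman fields~\cite{iskin} and Gaussian pair fluctuations~\cite{powell}. The latter changed the critical temperature but kept the ground states. Weyl points were found instead for spin-orbit fields with two components~\cite{gong}.

These treatments omit the attraction between like atoms induced by the medium. Without spin-orbit coupling, this attraction gives chiral $p$-wave pairing~\cite{kl,bulgac,patton}. It has been combined with a Rashba-type coupling, which also favors a chiral state~\cite{caldas}. An ERD field, however, favors a real order parameter, so the two mechanisms compete. Here we resolve this competition, and find two phases and a line of transitions that are missing from the ERD phase diagram. We use the induced interactions of Ref.~\cite{bulgac}, the theory of anisotropic $p$-wave pairing of Refs.~\cite{gurarie,yip}, and a convexity argument from Ref.~\cite{cheng}. The reduction of the ERD gas to a solvable problem, and the resulting phase diagram, are to our knowledge new.

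{\it Hamiltonian:} With $\hbar=k_B=1$, and after a spin rotation about $z$, the single-particle Hamiltonian of Ref.~\cite{seo} is
\begin{equation}
H_0({\bf k})=\frac{k^2}{2m}-\mu-h\sigma_z-vk_x\sigma_x-uk_y\sigma_y .
\end{equation}
Here $h$ is the Zeeman field, while $v=v_R+v_D$ and $u=v_R-v_D$ combine the Rashba and Dresselhaus velocities. Opposite spins have a contact interaction with scattering length $a_s$. We fix the imbalance $P=(n_\uparrow-n_\downarrow)/(n_\uparrow+n_\downarrow)$ in $0<P<1$, and take the ERD case $u=0$ unless stated otherwise.

For $u=0$, complex conjugation combined with $\sigma_z$ is a symmetry, which we call ${\cal T}$. The phases US-1 and US-2 preserve ${\cal T}$. Their gap functions are therefore real up to a global phase, which is why they vanish on lines.

{\it Effective Action:} At $v=0$ the uniform imbalanced gas has one or two non-degenerate Fermi surfaces. We denote the largest Fermi momentum by $k_F$, and set $v_F=k_F/m$ and $N=mk_F/2\pi^2$. We integrate out all modes outside a shell $|\xi|<\Lambda$, where $\Lambda$ is far below the Fermi energy and far above the gap on these surfaces. What remains in the Cooper channel is an interaction
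$$
-\frac{1}{2V}\sum_{{\bf k},{\bf k}'}U({\bf k},{\bf k}')\,a^\dagger_{\bf k}a^\dagger_{-{\bf k}}a_{-{\bf k}'}a_{{\bf k}'}
$$
with real symmetric $U$. If an $s$-wave condensate is present, there is also a source $\frac12\sum_{\bf k}[s({\bf k})a^\dagger_{\bf k}a^\dagger_{-{\bf k}}+{\rm H.c.}]$.

The free energy density of a uniform state with odd pair amplitude $f({\bf k})$ is then
\begin{equation}
\label{eq:F}
F[f]=\frac N2\left\langle W(|f|^2)-f^*Kf-2\,{\rm Re}(s^*f)\right\rangle .
\end{equation}
The brackets denote angular averages, summed over the Fermi surfaces with their densities of states in units of $N$, and $K$ is the operator with kernel $NU$. The function $W$ is fixed by $W(0)=0$ and $W'=1/\ell$, where
\begin{equation}
f=\ell\,\Delta,\qquad \ell(|\Delta|^2)=\int_0^\Lambda d\xi\,\frac{\tanh(E/2T)}{E},
\end{equation}
and $E=\sqrt{\xi^2+|\Delta|^2}$. Stationarity gives the gap equation $\Delta=Kf+s$. As $|\Delta|$ grows, $\ell$ decreases and $|f|$ increases, with $|f|<\Lambda$. Hence $W$ is strictly convex in $|f|^2$.

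This convexity has a consequence at any $a_s$. Suppose that Eq.~(\ref{eq:F}) applies, and that at $v=0$ some odd channel is attractive, with pairing temperature $T_p$. Then for each $T<T_p$, no ${\cal T}$-symmetric state minimizes $F$ if $v$ is small enough.

To see this, let $f_0$ minimize $F$ among real functions at $v=0$, where $s=0$. It exists because $W$ is convex, $K$ is compact and $f$ is bounded. It is nonzero since $T<T_p$, and continuous by the gap equation. Being odd, it has zeros, so some rotated copy $\tilde f_0$ satisfies $\tilde f_0^2\neq f_0^2$. Following Ref.~\cite{cheng}, take $f_1=(f_0+i\tilde f_0)/\sqrt2$. Since $K$ is real and rotation invariant, $\langle f_1^*Kf_1\rangle=\langle f_0Kf_0\rangle$. Since $|f_1|^2=(f_0^2+\tilde f_0^2)/2$, strict convexity gives $F[f_1]<F[f_0]$. This margin survives at small $v$, because $F$ is continuous in $v$ uniformly for $|f|\le\Lambda$.

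To locate the transition we now compute $K$ and $s$ in the two limits where an expansion is controlled.

{\it Induced Interactions:} In the BCS limit $k_Fa_s\to0^-$, both bands are occupied and $s=0$. We define
$$
w=\frac{k_{F\downarrow}}{k_F}=\left(\frac{1-P}{1+P}\right)^{1/3},\qquad g=\frac{4\pi|a_s|}{m},
$$
so that $h=k_F^2(1-w^2)/4m$ and $gN=2k_F|a_s|/\pi$ to leading order.

The majority and minority spinors are $(\cos\frac\theta2,\sin\frac\theta2)$ and $(-\sin\frac\theta2,\cos\frac\theta2)$, with $\tan\theta_{\bf k}=vk_x/h$. In either band, the singlet operator $\sum_{\bf k}c_{-{\bf k}\downarrow}c_{{\bf k}\uparrow}$ contains the term $-\frac12\sum_{\bf k}\sin\theta_{\bf k}\,a_{-{\bf k}}a_{\bf k}$. The first-order amplitude, within and between the bands, is thus
\begin{equation}
\label{eq:U1}
U^{(1)}=\frac g2\sin\theta_{\bf k}\sin\theta_{{\bf k}'} .
\end{equation}
At small $v$ it acts only on the $p_x$ wave. On the majority surface its strength is
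\begin{equation}
\lambda_{\rm so}=\frac{gN}{6}\left(\frac{vk_F}{h}\right)^2 .
\end{equation}

At second order and $v=0$, majority atoms attract through~\cite{kl,bulgac}
$$
U^{(2)}=g^2wN\,L\!\left(\frac{|{\bf k}-{\bf k}'|}{2k_{F\downarrow}}\right),
$$
where $L(y)=\frac12+\frac{1-y^2}{4y}\ln\left|\frac{1+y}{1-y}\right|$ is the Lindhard function. The majority and minority eigenvalues of $K$ are
$$
\lambda_l=(gN)^2wL_l(1/w),\qquad \lambda_l^\downarrow=(gN)^2wL_l(w).
$$
Here $L_l(z)=\frac12\int_{-1}^1dt\,P_l(t)\,L\big(z\sqrt{(1-t)/2}\big)$, and $P_l$ are Legendre polynomials. In particular~\cite{bulgac},
\begin{eqnarray}
L_1(z)&=&\frac{5z^2-2}{15z^4}\ln|1-z^2|-\frac{z^2+2}{15z^2}\nonumber\\
&&+\,\frac{z^2+5}{30z}\ln\left|\frac{1+z}{1-z}\right| .
\end{eqnarray}

The majority $p$-wave eigenvalue $\lambda\equiv\lambda_1$ is the largest one at every $P$. Indeed, Legendre's equation and an integration by parts give
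$$
L_l(z)=\frac12\int_{-1}^1dt\,(1-t^2)\frac{P_l'(t)}{l(l+1)}\,\partial_tL .
$$
Now $\partial_tL>0$, and for $|t|<1$ the bound $|P_l'|\le l(l+1)/2$ is saturated only by $l=1$. Therefore $|L_l|<L_1$ for all $l\ge2$.

To compare the two bands, let $b(y^2)=-dL/d(y^2)>0$. Then
$$
\frac{L_1(z)}{z^2}=\int_0^1d\tau\,\tau(1-\tau)\,b(z^2\tau).
$$
This increases for $z<1$, because $L=1-\sum_{n\ge1}y^{2n}/(4n^2-1)$ for $y<1$. The same integral gives $z^2L_1(z)=\int_0^{z^2}dx\,x(1-x/z^2)\,b(x)$, which increases for all $z$. Hence
$$
L_1(w)<w^2L_1(1)<L_1(1/w).
$$

The gap depends on $1/\lambda$, so the relevant measure of the spin-orbit anisotropy is
\begin{equation}
\label{eq:alpha}
\frac1\lambda-\frac1{\lambda+\lambda_{\rm so}}\simeq\frac{\lambda_{\rm so}}{\lambda^2}\equiv\left(\frac v{v_c}\right)^2 .
\end{equation}
It is of order one when $v^2\sim g^3$, that is, when $\lambda_{\rm so}\sim g^4$.

In this regime all other anisotropic terms are negligible. Odd powers of $v$ are absent, since $\sigma_z$ reverses $v$. Spinor rotations in second-order diagrams, interband pairs, self-energies and Fermi surface deformations contribute at order $g^2v^2\sim g^5$ or higher. Pair transfer to the minority surface and back contributes $\lambda_{\rm so}^2/(\lambda-\lambda_1^\downarrow)\sim g^6$. Isotropic terms of higher order change $\lambda$ by a relative amount $O(k_Fa_s)$ and do not split the $p$ waves. Thus Eq.~(\ref{eq:alpha}) holds with relative error $O(k_Fa_s)$.

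In the BEC limit $k_Fa_s\to0^+$, dimers of density $n_d=n_\downarrow$ coexist with one Fermi sea of excess atoms, with $k_F^3=6\pi^2(n_\uparrow-n_\downarrow)$. Phonon exchange gives~\cite{bulgac}
$$
U=\left(\frac{3\pi a_{ad}}{m}\right)^2\frac{8mn_d}{|{\bf k}-{\bf k}'|^2+16\pi n_da_{dd}} ,
$$
where $a_{ad}\simeq1.18a_s$ and $a_{dd}\simeq0.6a_s$ are the atom-dimer and dimer-dimer scattering lengths~\cite{few}. The eigenvalues are
\begin{equation}
\lambda_l=\frac{18n_da_{ad}^2}{k_F}\,Q_l\!\left(1+\frac{8\pi n_da_{dd}}{k_F^2}\right),
\end{equation}
with Legendre functions $Q_l$ that decrease with $l$. Again $\lambda\equiv\lambda_1$ is the largest. Since $Q_1-Q_3\to5/6$, the separation $1/\lambda_3-1/\lambda$ diverges as $[k_Fa_s\ln(k_Fa_s)]^{-2}$. Retardation shifts the $1/\lambda_l$ by much smaller amounts.

Here the spin-orbit field acts as a source. A dimer is created by $V^{-1/2}\sum_{\bf k}\phi_kc^\dagger_{{\bf k}\uparrow}c^\dagger_{-{\bf k}\downarrow}$, with $\phi_k=\sqrt{8\pi a_s^3}/(1+k^2a_s^2)$. The term $-vk_x\sigma_x$ flips its down spin and releases two up atoms with amplitude $vk_x\phi_k$. Replacing the dimer field by $\sqrt{n_d}$ gives
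\begin{equation}
\label{eq:s}
s=s_0\hat k_x,\qquad s_0=2vk_F\sqrt{8\pi n_da_s^3}.
\end{equation}
The relevant values of $v$ turn out to be exponentially small, so $K$ remains isotropic.

{\it Order parameter equations:} In both limits only the majority $p$ waves matter. To see this, project the gap equation on any other eigenfunction $e_n$ of $K$, with eigenvalue $\lambda_n$:
$$
\left(\frac1{\lambda_n}-\frac1\lambda\right)\langle e_n\Delta\rangle
=\left\langle e_n\left(\ell-\frac1\lambda\right)\Delta\right\rangle .
$$
On the gap scale of the leading channel, $\ell-1/\lambda$ contains no large logarithm, so the right side is $O(\Delta)$. The coefficient on the left diverges, and these components vanish relative to $\Delta$. Solutions on the scales of other channels have exponentially smaller condensation energies.

We may therefore set $\Delta={\bf d}\cdot\hat{\bf k}$ with a complex vector ${\bf d}$. Up to a constant, the Legendre transform of Eq.~(\ref{eq:F}) is
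\begin{equation}
\label{eq:Fd}
F=\frac N6\left[\frac{|{\bf d}|^2}\lambda-3\left\langle G(|{\bf d}\cdot\hat{\bf k}|^2)\right\rangle-X\right],
\end{equation}
where $G'=\ell$ and $G(0)=0$. The spin-orbit term is
$$
X=\frac{v^2}{v_c^2}|d_x|^2\ \ ({\rm BCS}),\qquad
X=\frac{2s_0}{\lambda}\,{\rm Re}\,d_x\ \ ({\rm BEC}).
$$

Equation~(\ref{eq:Fd}) can be minimized globally. Any ${\bf d}$ equals a phase times $\Delta_x{\bf m}+i\Delta_y{\bf n}$, with real orthonormal ${\bf m}$, ${\bf n}$ and $\Delta_x\ge\Delta_y\ge0$. The first two terms depend only on $\Delta_x$ and $\Delta_y$, and $X$ is largest when $d_x=\Delta_x$. Up to a rotation about $x$, the minimum thus has
\begin{equation}
\label{eq:gap}
\Delta=\Delta_x\hat k_x+i\Delta_y\hat k_y .
\end{equation}
As a function of $(\Delta_x^2,\Delta_y^2)$, $F$ is strictly convex, because $G$ is strictly concave and $X$ is concave. The minimum is therefore unique. When it is paired, it is characterized by
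\begin{equation}
\label{eq:conditions}
3\langle\hat k_x^2\ell\rangle=\frac1\lambda-\alpha,\qquad
3\langle\hat k_y^2\ell\rangle\le\frac1\lambda,
\end{equation}
with equality in the second relation if $\Delta_y>0$. Here $\alpha=\partial X/\partial\Delta_x^2$ equals $(v/v_c)^2$ in the BCS limit and $s_0/\lambda\Delta_x$ in the BEC limit.

{\it Phase Diagram:} At $T=0$ we have $\ell=\ln(2\Lambda/|\Delta|)$. Write $\Delta_{x,y}=D(1\pm r)$, so that $|\Delta|=D\sin\vartheta\,|1+re^{-2i\varphi}|$ in polar coordinates about $z$. The $\cos2\varphi$ coefficient of $\ln|1+re^{-2i\varphi}|$ is $r$, and $\frac32\langle\sin^2\vartheta\ln\sin\vartheta\rangle=\ln2-\frac56$. It follows that
\begin{equation}
\label{eq:averages}
3\langle\hat k_{x,y}^2\ell\rangle=\frac1\lambda-\ln\frac D{\Delta_p}\mp\frac r2 ,
\end{equation}
where $\Delta_p=\Lambda e^{5/6-1/\lambda}$ is the gap amplitude at $v=0$. All isotropic corrections to the gap are absorbed in this one physical scale.

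Equations~(\ref{eq:conditions}) and (\ref{eq:averages}) give $r=\min(\alpha,1)$ and
\begin{equation}
\label{eq:solution}
\begin{array}{ll}
\Delta_{x,y}=\Delta_p(1\pm\alpha)e^{\alpha/2},&\alpha<1,\\[3pt]
\Delta_x=2\Delta_pe^{\alpha-1/2},\quad\Delta_y=0,\quad&\alpha\ge1 .
\end{array}
\end{equation}
For constant $\alpha$, this has the form found for a split $p$-wave Feshbach resonance~\cite{gurarie}.

The state with $\alpha\ge1$ is real and vanishes at $k_x=0$. It is US-1 in the BEC limit. In the BCS limit it is US-2, since Eq.~(\ref{eq:U1}) also induces a $p_x$ gap on the minority surface. For $\alpha<1$ the ground state breaks ${\cal T}$ and rotations about $x$ spontaneously. We call these new phases WS-1 (BEC) and WS-2 (BCS).

The boundary is $\alpha=1$. By Eq.~(\ref{eq:alpha}), the WS-2/US-2 transition occurs at
\begin{equation}
\label{eq:vc-bcs}
\frac{v_c}{v_F}=\sqrt{\frac3{\pi^3}}\;w(1-w^2)\,L_1(1/w)\;|k_Fa_s|^{3/2}.
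\end{equation}
The exponentially small scale $\Delta_p$ has dropped out, and no undetermined prefactor remains. For example, at $P=7/9$ we have $L_1(2)=\frac9{40}\ln3-\frac1{10}$ and $v_c\simeq0.017\,v_F|k_Fa_s|^{3/2}$.

By Eq.~(\ref{eq:s}), the WS-1/US-1 transition occurs at
\begin{equation}
\label{eq:vc-bec}
v_c=\frac{\sqrt e\,\lambda\,\Delta_p}{k_F\sqrt{8\pi n_da_s^3}} .
\end{equation}
In this limit $\alpha$ is self-consistent, and is fixed by
\begin{equation}
\frac v{v_c}=\left\{
\begin{array}{ll}
\frac12\alpha(1+\alpha)e^{(\alpha-1)/2},&\alpha<1,\\[3pt]
\alpha e^{\alpha-1},&\alpha\ge1 .
\end{array}\right.
\end{equation}

{\it Spectroscopic Properties:} The majority quasiparticles have energy $E=(\xi^2+\Delta_x^2\hat k_x^2+\Delta_y^2\hat k_y^2)^{1/2}$. Below $v_c$ their ring acquires a gap $\Delta_y|\hat k_y|$, with $\Delta_y\propto v_c-v$ near the transition. Only two Weyl points survive, at ${\bf k}=\pm k_F\hat{\bf z}$, where the velocities are $\Delta_x/k_F$, $\Delta_y/k_F$ and $v_F$.

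The inner ring of US-2 is no longer protected once ${\cal T}$ is broken. We can determine its fate at small fixed $P$, where the Lindhard functions of the two bands coincide to leading order. The second-order amplitude is then $g^2NL$ times the spin-exchange operator. Between a majority pair $\pm{\bf k}$ and a minority pair $\pm{\bf k}'$, the spinors given above make this operator equal to $-[v(k_x+k_x')/2h]^2$.

At fixed $t=\hat{\bf k}\cdot\hat{\bf k}'$, the average of $3\hat k_y\hat k_y'(\hat k_x+\hat k_x')^2$ is $\frac25[P_1(t)+P_2(t)]$. The $p_y$ waves of the two bands are thus coupled by
$$
\lambda_J=-\frac1{10}\left(\frac{gNvk_F}{h}\right)^2[L_1(1)+L_2(1)],
$$
which is negative because $|L_2|<L_1$. The minority gap equation is linear, with $\ell\simeq1/\lambda$. It is dominated by the $p$ wave, since $\lambda_1^\downarrow\to\lambda$ as $P\to0$. Its solution is
\begin{equation}
\label{eq:minority}
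\Delta_\downarrow=\frac{\lambda_{\rm so}\Delta_x\hat k_x+i\lambda_J\Delta_y\hat k_y}{\lambda-\lambda_1^\downarrow}.
\end{equation}
The inner ring therefore also collapses to two Weyl points, and its gap winds in the sense opposite to Eq.~(\ref{eq:gap}).

{\it Topological Order:} A gapped plane of fixed $k_z$ has a Chern number $C(k_z)$, equal to the total winding of the gap around the Fermi lines in that plane~\cite{read,cheng}. In WS-1, $|C|=1$ for $|k_z|<k_F$. In WS-2, $|C|=1$ for $k_{F\downarrow}<|k_z|<k_F$ at every $P$, and Eq.~(\ref{eq:minority}) gives $C=0$ for $|k_z|<k_{F\downarrow}$ at small $P$. Each plane with $|C|=1$ has a chiral Majorana edge mode, and these modes form arcs on surfaces parallel to $z$. In contrast, ${\cal T}$ forces $C=0$ on every gapped plane of a symmetric state.

The chirality couples to deviations from ERD. In the BCS limit with $u\neq0$, the factor $vk_x$ in Eq.~(\ref{eq:U1}) becomes $vk_x\mp iuk_y$, and $X=|vd_x+iud_y|^2/v_c^2$. By von Neumann's trace inequality, its maximum over orientations is $(v\Delta_x+|u|\Delta_y)^2/v_c^2$, with the chirality set by the sign of $u$. This is concave in $(\Delta_x^2,\Delta_y^2)$, so the minimum of $F$ is again unique. Subtracting the two gap equations gives
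\begin{equation}
\label{eq:cubic}
r(1-r^2)\,v_c^2=(v_++rv_-)(v_--rv_+),
\end{equation}
where $v_\pm=v\pm|u|$.

For $v>v_c$, Eq.~(\ref{eq:cubic}) yields $\Delta_y/\Delta_x\simeq|u|v/(v^2-v_c^2)$ at small $u$. The Chern number then reverses continuously through the ring phase, and the saddle point ratio $|u|/v$ is recovered for $v\gg v_c$. For $v<v_c$, however, $\Delta_y$ stays finite as $u\to0$, and $F$ has a term linear in $|u|$. The ERD line is thus a line of first-order topological transitions, which ends at $v_c$.

{\it Thermodynamic Properties:} At $T=0$ and $u=0$, Eq.~(\ref{eq:Fd}) shows that $\partial F/\partial v$ is proportional to $v\Delta_x^2$ in the BCS limit and to $\Delta_x$ in the BEC limit. By Eq.~(\ref{eq:solution}), $d\ln\Delta_x/d\alpha=1$ on both sides of $\alpha=1$, while the second derivative jumps from $-1/4$ to $0$. The transition is therefore of third order in Ehrenfest's sense in both limits, and the compressibility matrix has a kink.

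Explicitly, in the BCS limit,
\begin{equation}
F=-\frac{N\Delta_p^2}{6}\times\left\{
\begin{array}{ll}
(1+\alpha^2)e^\alpha,&\alpha<1,\\[3pt]
2e^{2\alpha-1},&\alpha\ge1 .
\end{array}\right.
\end{equation}
Just below $v_c$, the condensation energy exceeds that of the continued ring state by the fraction $(1-\alpha)^3/6$. At $v=0$ the ratio of the two is $e/2$, in agreement with Ref.~\cite{gurarie}. The exponents are those predicted for ${\cal T}$ breaking in line-nodal superconductors, where they were found to be stable against order parameter fluctuations~\cite{moon}.

{\it Finite Temperatures:} Lifshitz transitions break no symmetry. At the saddle point level they are rounded for $T>0$, because ${\rm Tr}\ln\cosh(H/2T)$ is analytic in the quasiparticle Hamiltonian $H$. The transition found here persists, along a line $T_W(v)$.

On this line $\Delta_y=0$, and both relations in Eq.~(\ref{eq:conditions}) are equalities. Define
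$$
Y\!\left(\frac{|\Delta|}T\right)=-\frac{\partial\ell}{\partial\ln|\Delta|}
=1-\int_0^\infty\frac{d\xi}{2T}\,{\rm sech}^2\frac E{2T},
$$
and let $y=\Delta_x/T$. Subtracting the two relations and integrating by parts in $x=\hat k_x$ gives
\begin{equation}
\label{eq:R}
\alpha=R(y)\equiv\frac32\int_0^1dx\,(1-x^2)\,Y(xy).
\end{equation}
The function $R$ is the superfluid fraction of the paired Fermi sea for flow in the plane of the ring, and it increases from $0$ to $1$. Using $\ell(0)=1/\lambda+\ln(T_p/T)$, the second relation becomes
\begin{equation}
\label{eq:TW}
\ln\frac{T_p}{T_W}=\int_0^y\frac{dy'}{y'}\,R(y').
\end{equation}

Equations~(\ref{eq:R}) and (\ref{eq:TW}) give the entire boundary in parametric form, with
$$
\frac{v}{v_c}=\sqrt R\ \ ({\rm BCS}),\qquad
\frac v{v_c}=\frac{yT_WR}{2\sqrt e\,\Delta_p}\ \ ({\rm BEC}).
$$
Both expressions increase with $y$, since $d\ln(yT_W)/d\ln y=1-R>0$. Hence $T_W$ falls monotonically from $T_p$ at $v=0$ to zero at $v_c$, without reentrance. For large $y$ we have $1-R\simeq3\pi\ln2/2y$, and the line ends linearly:
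\begin{equation}
T_W\simeq\frac{c\sqrt e}{3\pi\ln2}\,\Delta_p\left(1-\frac v{v_c}\right),
\end{equation}
with $c=8$ (BCS) or $c=2$ (BEC). In the BCS limit, cooling at $0<v<v_c$ produces two transitions: from the normal gas to US-2 at $T_pe^\alpha$, and from US-2 to WS-2 at $T_W$.

{\it Conclusions:} We have shown that induced interactions change the topological phase diagram of the ERD Fermi gas at both ends of the BCS-to-BEC evolution. The ring phases give way to Weyl superfluids below the couplings in Eqs.~(\ref{eq:vc-bcs}) and (\ref{eq:vc-bec}). The transition is of third order at $T=0$ and continues to finite temperatures.

These results are controlled asymptotic expansions for uniform states at fixed $P$, rather than mathematical theorems about the many-body Hamiltonian. Where they are controlled, the Weyl region is narrow and $T_p$ is exponentially small. We have not computed the prefactor of $\Delta_p$, or the gap on the inner ring beyond small $P$. Near unitarity, where $T_p$ has been estimated at a few percent of the Fermi energy~\cite{patton}, our argument gives the instability of the ring phases under the stated Fermi liquid assumption, but not the value of $v_c$.

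\end{document}
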